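# Forcing finite minors in arbitrary infinite graphs by large-degree assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diestel proved that large vertex and end degrees force a dense finite subgraph in a locally finite graph, provided that the end degrees are witnessed by nested regions or that there are only countably many ends. We extend both results to graphs with arbitrary degrees and of arbitrary cardinality. We give a degree condition that is necessary and sufficient for a graph to be a union of finite subgraphs of minimum degree at least $k$, and we determine the end spaces for which the degrees of single ends suffice.

## Introduction

A finite graph of large minimum degree has a large complete minor. Infinite trees show that an infinite graph need not, so an infinite version of this fact requires an assumption about the ends too. One way to make such an assumption is to cut off an end along a finite set of vertices, and to ask that these vertices keep many neighbours.

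This idea is due to Stein [7]. She showed that large vertex degrees and large *relative* end degrees force a dense finite subgraph in a locally finite graph. Stein and Zamora [8] used relative degrees to force complete minors in all graphs with countably many ends. They gave a planar counterexample with uncountably many ends, and asked whether some degree condition forces large complete minors in arbitrary graphs [8, Problem 5].

A large relative degree requires that all admissible ways of cutting off an end are eventually good. Diestel [2] introduced *limit degrees*, for which one good sequence of cuts is enough. He proved that these force dense finite subgraphs in a locally finite graph if the regions that are cut off form a nested set [2, Theorem 4]. He deduced that nestedness need not be assumed if there are only countably many ends [2, Corollary 5]. His proofs use the compactness of the end space, or an enumeration of it. For general graphs neither is available.

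In this paper we treat all graphs. We define limit degrees for sets of ends as well as for single ends, and use them to characterize the graphs that are unions of finite subgraphs of minimum degree at least $k$. This answers the question of Stein and Zamora by a condition on sets of ends. It reduces to a condition on single ends when the end space is scattered, and we show that it does so for no other end space.

Section 1 contains the definitions and the statements. The characterization is proved in Section 2. In Section 3 we find the limits of what single ends can force. In particular, we strengthen the counterexample of [2] to one without a $K^4$ minor. Section 4 extends the theorem on nested regions to arbitrary graphs.

Graphs are simple and non-empty, and may have any cardinality. All infinite degrees count as $\infty$. Other terminology follows [1].

## 1. Limit degrees, and statements of results

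Let $G$ be a graph. We identify induced subgraphs with their vertex sets. A *piece* of $G$ is a component of $G-X$ for some finite set $X$. Equivalently, it is a connected induced subgraph $K$ whose neighbourhood $N(K)$ is finite. A ray that meets a piece infinitely often has a tail in it.

An end *lives in* a set of vertices if each of its rays has a tail there. We write $\Omega_K$ for the set of ends living in a piece $K$. These sets form a basis for the topology of the end space $\Omega(G)$. A *portion* of a set of ends is a non-empty relatively open subset of it. A set of ends is *scattered* if each of its non-empty subsets has an isolated point.

A *region* is a set $C$ of vertices with a specified finite *boundary* $\partial C\subseteq C$, which must contain every vertex of $C$ that has a neighbour outside $C$. Its *interior* is $C^\circ:=C\setminus\partial C$. Thus $N(C^\circ)\subseteq\partial C$. The *out-degree* of a vertex of $\partial C$ is its number of neighbours outside $C^\circ$. The regions of [2] are the connected regions with the least possible boundary, and for these our out-degrees agree with those of [2].

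When $G$ is not locally finite, a vertex may dominate an end and so lie in every region in which that end lives. We therefore measure out-degrees relative to a piece $K$. Call $C$ a *$K$-region* if $C^\circ\subseteq K$ and $C\subseteq K\cup N(K)$. Put $\partial_KC:=\partial C\cap K$. If this set is non-empty, let $\delta_K^+(C)$ be the minimum and $d_K^+(C)$ the average of the out-degrees of its vertices.

Let $\Psi$ be a non-empty set of ends, $K$ a piece with $\Psi\cap\Omega_K\ne\emptyset$, and $A\subseteq K$ finite and non-empty. A $K$-region $C$ *cuts $\Psi$ off from $A$* if $C^\circ\cap A=\emptyset$ and every end in $\Psi\cap\Omega_K$ lives in $C$. Then $\partial_KC\neq\emptyset$, since $K$ is connected. The *minimum* and the *average limit degree* of $\Psi$ are
$$\delta^+(\Psi):=\inf_{K,A}\ \sup_C\ \delta^+_K(C),\qquad d^+(\Psi):=\inf_{K,A}\ \sup_C\ d^+_K(C),$$
where $K$ and $A$ are as above and $C$ ranges over the $K$-regions that cut $\Psi$ off from $A$. For $\Psi=\{\omega\}$ we write $\delta^+(\omega)$ and $d^+(\omega)$.

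In [2], limit degrees are witnessed by *defining sequences*: decreasing sequences of connected regions in which $\omega$ lives and whose intersection is empty. Almost all terms of such a sequence lie in $K\setminus A$. Hence our limit degrees of an end are at least those of [2].

Throughout, $k\in\mathbb N$ and $q$ is a positive real. For results on average degree we assume the following about the vertices.

$(V_q)$ *There is a finite set $S_0\subseteq V(G)$ with $\sum_{v\in S_0}d(v)\ge q|S_0|$ such that all other vertices have degree at least $q$.*

The assumption in [2] is that the degrees in every large enough finite set average at least $q$. For locally finite $G$ this implies $(V_q)$. Indeed, it allows only finitely many vertices of degree less than $q$, and any large enough finite set containing these can serve as $S_0$.

Here is our main result.

**Theorem 1.** *Let $G$ be any graph.*

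(i) *$G$ is a union of finite subgraphs of minimum degree $\ge k$ if and only if $\delta(G)\ge k$ and every non-empty closed set of ends has a portion $\Psi$ with $\delta^+(\Psi)\ge k$.*

(ii) *Suppose that $G$ has an end and satisfies $(V_q)$, and that every non-empty closed set of ends has a portion $\Psi$ with $d^+(\Psi)>q$. Then every finite set of vertices lies in a finite subgraph of average degree $>q$.*

An end is needed for the strict inequality in (ii), as disjoint unions of copies of $K^{q+1}$ show for integral $q$.

No degree is lost in Theorem 1. So the bounds of order $r\sqrt{\log r}$ and $r^2$ that force $K^r$ as a minor or topological minor in finite graphs [1, Chapter 7] carry over unchanged.

An isolated point of a set of ends forms a portion of it. This gives the following corollary, where for the forward implication of (i) we use that single ends form closed sets.

**Corollary 2.** *Let $G$ be a graph whose end space is scattered, for example one with fewer than $2^{\aleph_0}$ ends.*

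(i) *$G$ is a union of finite subgraphs of minimum degree $\ge k$ if and only if $\delta(G)\ge k$ and $\delta^+(\omega)\ge k$ for every end $\omega$.*

(ii) *If $G$ has an end and satisfies $(V_q)$, and $d^+(\omega)>q$ for every end $\omega$, then every finite set of vertices lies in a finite subgraph of average degree $>q$.*

The end space of a connected locally finite graph is scattered just when it is countable, and in this case we recover [2, Corollary 5]. In general, scattered end spaces can have any cardinality. Corollary 2 also contains the main theorem of Stein and Zamora, as we show at the end of Section 2.

The next theorem says how far the degrees of single ends can take us. Let $\Omega$ be the end space of some graph. Write $\mathcal G(\Omega,k)$ for the class of graphs $G$ with end space homeomorphic to $\Omega$ such that $\delta(G)\ge k$ and $\delta^+(\omega)\ge k$ for every end $\omega$.

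**Theorem 3.**

(i) *Let $k\ge3$. All graphs in $\mathcal G(\Omega,k)$ are unions of finite subgraphs of minimum degree $\ge k$ if and only if $\Omega$ is scattered.*

(ii) *If $\Omega$ is non-empty, metrizable and without isolated points, then $\mathcal G(\Omega,k)$ contains a tree for every $k$. Otherwise there is for every $r$ a $k$ such that all graphs in $\mathcal G(\Omega,k)$ contain a subdivision of $K^r$.*

Trees can be excluded by requiring regions to have connected complements. Diestel [2, Theorem 3] showed that this still does not force dense finite subgraphs. His example contains a subdivided $K^{k+1}$, however, so it leaves open whether large complete minors are forced. They are not.

**Theorem 4.** *For every $k$ there is a locally finite graph $G$ with $\delta(G)\ge k$ that has neither a $K^4$ nor a $K_{2,3}$ minor, although every end has a defining sequence of regions $C_n$ such that $G-C_n$ is connected and every vertex of $\partial C_n$ has at least $k$ neighbours outside $C_n$.*

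For $k\ge2$ such a graph contains a cycle, so $K^4$ cannot be replaced by $K^3$.

Finally we turn to nested regions. Write $C\le D$ if $C\subseteq D$ and $C^\circ\subseteq D^\circ$. A set $\mathcal C$ of regions is *nested at* an end if that end lives in a piece $K$ such that the $K$-regions in $\mathcal C$ satisfy the following conditions.

- (N1) Each of them meets $K$ in a connected set.
- (N2) Any two of them that have a common vertex in $K$ are comparable.
- (N3) They contain no infinite strictly ascending sequence.

Say that $\mathcal C$ *witnesses minimum degree $\ge k$* if for every end $\omega$, every piece $K$ with $\omega\in\Omega_K$ and every finite non-empty $A\subseteq K$, some $K$-region $C\in\mathcal C$ with $\delta_K^+(C)\ge k$ cuts $\omega$ off from $A$. With $d_K^+(C)>q$ instead, we say that $\mathcal C$ *witnesses average degree $>q$*.

**Theorem 5.** *Let $G$ be any graph, and let $\mathcal C$ be a set of regions that is nested at all ends outside some scattered set.*

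(i) *If $\delta(G)\ge k$ and $\mathcal C$ witnesses minimum degree $\ge k$, then $G$ is a union of finite subgraphs of minimum degree $\ge k$.*

(ii) *If $G$ has an end and satisfies $(V_q)$, and $\mathcal C$ witnesses average degree $>q$, then every finite set of vertices lies in a finite subgraph of average degree $>q$.*

We shall see in Section 4 that the nested bases of [2] are nested at every end, so Theorem 5 contains [2, Theorem 4]. We shall also see that (N3), which holds automatically there, cannot be omitted in general.

## 2. Positive results for arbitrary graphs

We prove the two parts of Theorem 1 together. In *case* (i) we assume $\delta(G)\ge k$ and put $S_0:=\emptyset$. In *case* (ii) we assume $(V_q)$, take $S_0$ from there, and put $k:=\lceil q\rceil$. In both cases all vertices outside $S_0$ have degree at least $k$.

A finite subset $F$ of a piece $K$ is *balanced in $K$* if the degrees of its vertices in $G[F\cup N(K)]$ are all at least $k$ (case (i)), or sum to at least $q|F|$ (case (ii)). The piece $K$ is *solvable* if each of its finite subsets lies in a balanced one. An end is *settled* if it lives in a piece $K$ such that every piece contained in $K$ is solvable. The settled ends form an open set. Our aim is to show that all ends are settled.

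We shall build balanced sets by letting vertices select neighbours, and the first lemma ensures that this process stops. The method is that of Stein's theorem on rayless graphs [7]. Stein and Zamora [8] used it with connected sets in place of vertices, as we do.

**Lemma 6.** *Let disjoint connected sets of vertices be given, called cells, such that no ray meets infinitely many of them. Suppose that each cell asks for finitely many other cells, all adjacent to it. Then every finite set of cells extends to a finite set that is closed, in that it contains all the cells its members ask for.*

**Proof.** If not, then König's infinity lemma gives distinct cells $P_1,P_2,\dots$ each of which asks for the next. Choose a $P_n$–$P_{n+1}$ edge for every $n$, and link these edges by paths inside the cells. This yields a ray that meets every $P_n$. $\square$

In place of compactness we use a theorem of Kurkofka, Melcher and Pitz [6, Theorem 1].

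**Theorem 7** [6]. *Let $H$ be a connected graph, and for each of its ends choose a piece of $H$ in which it lives. Then $H$ has a rayless normal tree $T$ such that every component of $H-T$ lies in one of the chosen pieces.*

We need two standard properties of a rayless normal tree $T$; see [6, Section 2]. Every ray meets $T$ only finitely often, and every component of $H-T$ has a finite neighbourhood.

**Lemma 8.** *If a piece $K$ avoids $S_0$ and all ends in $\Omega_K$ are settled, then $K$ is solvable.*

**Proof.** Every end $\eta$ of the graph $K$ is contained in an end of $G$ that lives in $K$. Let $K_\eta$ be a piece of $G$ showing that this end is settled. The component of $K-N(K_\eta)$ in which $\eta$ lives is contained in $K_\eta$. Apply Theorem 7 to $K$ and these components, and let $T$ be the vertex set of the resulting tree. If $K$ is rayless, just put $T:=K$.

Every component $L$ of $K-T$ is a piece of $G$ contained in some $K_\eta$, and hence is solvable. Take as cells these components and the single vertices of $T$. A ray meeting infinitely many cells would have a tail in $K$, hence a tail in $K-T$, and hence a tail in one cell. So there is no such ray.

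Let every $t\in T$ select $k$ neighbours, and let it ask for the cells that contain any of them. Let every component $L$ ask for the vertices of $N(L)\cap T$. Given a finite set $A\subseteq K$, Lemma 6 provides a finite closed set $\mathcal Q$ of cells that covers $A$. Let $T'$ be the set of vertices of $T$ that are cells in $\mathcal Q$.

For each component $L\in\mathcal Q$ choose a set $F_L$, balanced in $L$, that contains $A\cap L$ and all vertices of $L$ selected by vertices of $T'$. Put
$$F:=T'\cup\bigcup_L F_L.$$
Then $F$ is finite and contains $A$. Each vertex of $T'$ has at least $k$ neighbours in $F\cup N(K)$, and $N(L)\subseteq F\cup N(K)$ for each component $L\in\mathcal Q$. So $F$ is balanced in $K$. $\square$

Call a $K$-region $C$ *heavy* if $\partial_KC\neq\emptyset$ and $\delta_K^+(C)\ge k$ (case (i)) or $d_K^+(C)>q$ (case (ii)). The vertices of $\partial_KC$ can then make a *heavy selection*. By this we mean that each selects a finite set of neighbours outside $C^\circ$, so that these sets all have size $k$ (case (i)), or their sizes sum to more than $q|\partial_KC|$ (case (ii)).

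**Lemma 9.** *Let $K$ be a piece avoiding $S_0$, let $A\subseteq K$ be finite, and let $C$ be a heavy $K$-region with $C^\circ\cap A=\emptyset$. Suppose that every end in $\Omega_K$ that does not live in $C$ is settled. Then $A$ lies in a set that is balanced in $K$, with strict inequality in case* (ii).

**Proof.** Let the vertices of $Z:=\partial_KC$ make a heavy selection. Every component of $K-Z$ is a piece. Since $N(C^\circ)\subseteq\partial C$, it either lies in $C^\circ$ or avoids $C$. The components that avoid $C$ are solvable by Lemma 8.

Only finitely many components $L$ of $K-Z$ contain a selected vertex or a vertex of $A$, and they all avoid $C$. In each of them choose a balanced set $F_L$ containing those vertices. Put $F:=Z\cup\bigcup_LF_L$. Then $A\subseteq F$, and $F\cup N(K)$ contains all the selected vertices and all the sets $N(L)$. Hence $F$ is balanced in $K$. In case (ii) the vertices of $Z$ make the inequality strict. $\square$

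Call a non-empty set $\Psi$ of ends *heavy* if, for all $K$ and $A$ as in the definition of its limit degrees, some heavy $K$-region cuts $\Psi$ off from $A$. This holds if $\delta^+(\Psi)\ge k$ in case (i), and if $d^+(\Psi)>q$ in case (ii).

**Lemma 10.** *The set $\Phi$ of ends that are not settled has no heavy portion.*

**Proof.** Suppose that $\Psi$ is a heavy portion of $\Phi$, and let $\omega\in\Psi$. Choose a piece $K_0$ avoiding $S_0$ such that $\omega\in\Phi\cap\Omega_{K_0}\subseteq\Psi$. Consider any piece $K\subseteq K_0$.

If $\Phi\cap\Omega_K=\emptyset$, then $K$ is solvable by Lemma 8. Otherwise there is for every finite non-empty $A\subseteq K$ a heavy $K$-region $C$ that cuts $\Psi$ off from $A$. All ends in $\Phi\cap\Omega_K$ live in $C$, so by Lemma 9 the set $A$ lies in a balanced set. Again $K$ is solvable.

Thus $\omega$ is settled, a contradiction. $\square$

**Lemma 11.** *Suppose that all ends are settled. In case* (i), *$G$ is a union of finite subgraphs of minimum degree $\ge k$. In case* (ii), *if some single end is heavy, then every finite set of vertices lies in a finite subgraph of average degree $>q$.*

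**Proof.** By Lemma 8 all components of $G-S_0$ are solvable. In case (i) this is the assertion, since these components have empty neighbourhoods.

In case (ii), let a finite set $A$ be given. Let the vertices of $S_0$ select finite sets of neighbours whose sizes sum to at least $q|S_0|$, and add these sets to $A$. Add also a vertex of a component $K$ of $G-S_0$ in which a heavy end lives.

In every component $L$ of $G-S_0$ that meets $A$ choose a balanced set $F_L\supseteq A\cap L$. By Lemma 9 we can do this with strict inequality for $L=K$. Then $S_0\cup\bigcup_LF_L$ contains $A$ and induces a finite subgraph of average degree $>q$. $\square$

**Proof of Theorem 1.** Assume the degree conditions of (i) or of (ii). The set of unsettled ends is closed, so if it were non-empty it would have a heavy portion. By Lemma 10 it is therefore empty. Every single end is heavy, since it forms a closed set whose only portion is itself. Lemma 11 now gives (ii) and the backward implication of (i).

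Conversely, let $G$ be a union of finite subgraphs of minimum degree $\ge k$. Then $\delta(G)\ge k$. We show that $\delta^+(\Psi)\ge k$ for every non-empty set $\Psi$ of ends. Given $K$ and $A$, choose a finite subgraph $H$ containing $A$ with $\delta(H)\ge k$. Let $C:=K\cup N(K)$, with boundary $(V(H)\cap K)\cup N(K)$. This $K$-region cuts $\Psi$ off from $A$. Its interior avoids $H$, so $\delta_K^+(C)\ge k$. $\square$

Let us compare Corollary 2 with [8, Theorem 3]. That theorem concerns graphs with countably many ends whose vertex degrees and relative end degrees all exceed $m$. It says that such a graph contains a subdivided $K^r$ or a finite subgraph of average degree $>m-r+1$. We claim that "countably many ends" can be weakened to "a scattered end space". The rayless case follows from Corollary 2(i).

Suppose that there is no subdivided $K^r$. Let $\omega$ be an end, and choose $m'>m$ below its relative degree. The set $D$ of vertices dominating $\omega$ has size less than $r$ [8, Lemma 9]. By [8, Lemma 13], the graph $G-D$ has a connected region $H$ in which $\omega$ lives, which avoids any prescribed finite set, and whose average out-degree exceeds $m'-|D|$.

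Given $K$ and $A$, let $H$ avoid $A$, $N(K)$ and $\lceil m'\rceil$ neighbours of each vertex of $D$. Then $H\cup D$, with boundary $\partial H\cup D$, is a $K$-region that cuts $\omega$ off from $A$. These regions show that $d^+(\omega)\ge m'-r+1>m-r+1$. The claim follows from Corollary 2(ii).

## 3. Counterexamples

The examples for Theorem 3 build on an observation from [2]. In a rooted tree, the up-closure of a vertex together with its parent is a region whose only boundary vertex is that parent. Its out-degree is large if the parent has many children.

**Proof of Theorem 3(i).** If $\Omega$ is scattered, apply Corollary 2. So let $\Omega=\Omega(G_0)$ have a non-empty subset $\Psi$ without isolated points. We may assume that $G_0$ is connected, since joining a new vertex to one vertex of each component does not change the end space.

Let $T$ be the rooted tree, disjoint from $G_0$, in which every node has $k+1$ children. For each $s\in T$ we choose a piece $K_s$ of $G_0$ in which an end of $\Psi$ lives, and a finite non-empty connected set $Y_s\subseteq K_s$. For the root let $K_s:=G_0$.

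Suppose that $K_s$ has been chosen. Infinitely many ends of $\Psi$ live in it, so we can choose $Y_s$ to separate $k+1$ of them pairwise in $K_s$. If $s$ has a parent $p$, we include in $Y_s$ a neighbour of $Y_p$. Assign to the children $t$ of $s$ distinct components $K_t$ of $K_s-Y_s$ in which ends of $\Psi$ live.

The sets $Y_s$ are disjoint, and
$$N(K_t)\subseteq\bigcup_{s<t}Y_s\qquad\text{for all }t\in T.\tag{1}$$
Along each rooted ray of $T$, the union of the sets $Y_s$ contains a ray of $G_0$. By (1) these rays are pairwise inequivalent. So $G_0$ has at least $2^{\aleph_0}$ ends, which justifies the example given in Corollary 2.

Form $G$ from $G_0\cup T$ as follows. Join each $s\in T$ to one vertex of $Y_s$. For each $v\in G_0$ add a complete graph $Q_v$ on $v$ and $k$ new vertices. Then $\delta(G)\ge k$. If a finite subgraph of $G$ meets $T$, then a highest node of $T$ in it has degree at most $2$ there. So no node of $T$ lies in a finite subgraph of minimum degree $\ge k$. It remains to show that $G\in\mathcal G(\Omega,k)$.

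Let $T_n$ consist of the first $n\ge1$ levels of $T$. Call a set *saturated* if it has the form
$$X=T_n\cup\bigcup_{v\in U}Q_v,$$
where $U\subseteq V(G_0)$ is finite, contains $Y_s$ for all $s\in T_n$, and meets no other $Y_s$. Every finite set of vertices of $G$ lies in a saturated set.

For such an $X$, extend each component $L$ of $G_0-U$ to a set $L^+$ by adding all $Q_v$ with $v\in L$ and all nodes $s$ with $Y_s\subseteq L$. Adjacent nodes $s,t$ have adjacent sets $Y_s,Y_t$. Hence the sets $L^+$ are precisely the components of $G-X$. The bijections $L\mapsto L^+$ respect inclusion as $X$ grows. The end space of any graph is the inverse limit of the discrete spaces of components left by its finite vertex sets [3]. Therefore $\Omega(G)$ is homeomorphic to $\Omega(G_0)$.

Now let an end $\omega$ of $G$ be given, with a piece $K$ in which it lives and a finite non-empty set $A\subseteq K$. Choose a saturated set $X\supseteq A\cup N(K)$, and let $L^+$ be the component of $G-X$ in which $\omega$ lives. Then $L^+\cup N(L^+)$, with boundary $N(L^+)\subseteq X$, is a $K$-region that cuts $\omega$ off from $A$.

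A boundary vertex in some $Q_v$ has $k$ neighbours in $X$. A boundary vertex $s\in T_n$ has at most one child in $L^+$. Indeed, for each child $t\notin T_n$ of $s$, the component of $G_0-U$ containing $Y_t$ lies in $K_t$, by (1). So all out-degrees are at least $k$, and $\delta^+(\omega)\ge k$. $\square$

For part (ii) we use two known results. The end space of a connected graph is metrizable if and only if the graph has an end-faithful normal tree, and it is then homeomorphic to the end space of that tree [6, Theorem 4.1 and its proof]. Every connected graph without a subdivided $K^{\aleph_0}$ has a normal spanning tree [4], and such a tree is end-faithful.

**Proof of Theorem 3(ii).** Let $\Omega$ be non-empty, metrizable and without isolated points. Then $\Omega$ is the end space of a rooted tree $T$, and we may assume that every vertex of $T$ lies on a rooted ray. Infinitely many ends live in the up-closure $\lfloor t\rfloor$ of any vertex $t$. So $\lfloor t\rfloor$ has a finite subtree containing $t$ whose deletion splits it into at least $k+1$ up-closures.

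Choose such a subtree at the root, and repeat this in all the resulting up-closures. This partitions $T$ into finite subtrees. Contracting them yields a tree $T'$ with the same end space in which every vertex has at least $k+1$ children.

Given an end $\omega$ of $T'$ and $K,A$ as before, take a vertex $t$ on the rooted ray of $\omega$ so high that the up-closure of its parent $p$ avoids $A\cup N(K)$. The region $\lfloor t\rfloor\cup\{p\}$ with boundary $\{p\}$ cuts $\omega$ off from $A$, and $p$ has out-degree at least $k$. Thus $T'\in\mathcal G(\Omega,k)$.

Now let $\Omega$ be any other end space, and let $G\in\mathcal G(\Omega,k)$. If $\Omega$ is not metrizable, then neither is the end space of some component of $G$. This component contains a subdivided $K^{\aleph_0}$.

If $\Omega$ is empty, then $G$ has a finite subgraph of minimum degree $\ge k$, by Theorem 1. If $G$ has an isolated end $\omega$, choose a piece $K$ with $\Omega_K=\{\omega\}$. Lemma 9, in case (i), gives arbitrarily large sets $F$ that are balanced in $K$. The graph $G[F\cup N(K)]$ has average degree at least $k|F|/(|F|+|N(K)|)$, which tends to $k$ as $|F|$ grows.

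In both of these cases $G$ has a finite subgraph of average degree $>k-1$. By Mader's theorem [5], this contains a subdivided $K^r$ if $k$ is large in terms of $r$. $\square$

Like the example in [2], our graph for Theorem 4 is built by repeatedly attaching new copies of a graph at its vertices of small degree. The difference is that our building block is outerplanar.

**Proof of Theorem 4.** We may assume that $k\ge1$. Take a cycle
$$z\,a_0\,P_1\,a_1\,P_2\,a_2\cdots P_{2k}\,a_{2k}\,z$$
in which each $P_i$ is a path with $2k$ vertices. Make $a_{i-1}$ adjacent to the first $k$ vertices of $P_i$, and $a_i$ to the last $k$. Join $a_0$ to $a_1,\dots,a_k$, and join $a_{2k}$ to $a_k,\dots,a_{2k-1}$. No two of these chords cross, so the resulting graph $B$ is outerplanar. Call $z$ its *root*.

Start with a single vertex $o$, and attach $k$ copies of $B$ by identifying their roots with $o$. Whenever a copy has been added, attach $k$ new copies in the same way to every vertex of each of its paths $P_i$. Let $G$ be the union of all these copies. It is locally finite, and $\delta(G)\ge k$. Its blocks are copies of $B$, so it has no $K^4$ or $K_{2,3}$ minor.

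For a path $P_i$ in any copy of $B$, let $C(P_i)$ consist of $a_{i-1}$, $a_i$, the path $P_i$, and everything attached directly or indirectly at the vertices of $P_i$. This is a connected region with boundary $\{a_{i-1},a_i\}$. Its complement is connected, because the rest of the cycle is a path through the root of that copy.

If $i>1$, then $a_{i-1}$ has $k$ neighbours on $P_{i-1}$. If $i=1$, it has the $k$ neighbours $z,a_2,\dots,a_k$. In either case these lie outside $C(P_i)$. By symmetry, $a_i$ too has $k$ neighbours outside $C(P_i)$.

Every end contains a ray starting at $o$. This ray passes through an infinite sequence $B_0,B_1,\dots$ of copies of $B$, where the root of $B_{n+1}$ lies on one of the paths $P_i$ of $B_n$. The regions $C(P_i)$ of these paths decrease, have empty intersection, and each contain a tail of the ray. They form the required defining sequence. $\square$

## 4. Positive results for nested regions

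We return to the conventions of Section 2, and again treat both cases at once.

**Proof of Theorem 5.** We show that every end at which $\mathcal C$ is nested is settled. The set of unsettled ends is then scattered. Every single end is heavy by assumption, so by Lemma 10 this set has no isolated point. It is therefore empty, and Lemma 11 completes the proof.

Let $K_0$ be a piece such that the $K_0$-regions in $\mathcal C$ satisfy (N1)–(N3). It suffices to show that every piece $K\subseteq K_0$ avoiding $S_0$ is solvable. Let $A\subseteq K$ be finite and non-empty.

Let $\mathcal D$ be the set of heavy $K$-regions in $\mathcal C$ whose interior avoids $A$. These are also $K_0$-regions, and every end in $\Omega_K$ lives in one of them. Let $\mathcal M$ be the set of maximal elements of $\mathcal D$. By (N3), every end in $\Omega_K$ lives in an element of $\mathcal M$. By (N1) and (N2), the sets $C\cap K_0$ with $C\in\mathcal M$ are connected and disjoint.

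Take these sets as cells, together with the single vertices of $K$ that lie in none of them. All cells lie in $K\cup N(K)$. A ray meeting infinitely many cells would therefore have a tail in $K$. It would then have a tail in $C^\circ$ for some $C\in\mathcal M$, and so in a single cell. Hence there is no such ray.

Let each vertex of $K\setminus\bigcup\mathcal M$ select $k$ neighbours. For each $C\in\mathcal M$ let the vertices of $\partial_KC$ make a heavy selection. No selected vertex lies in the interior of any $D\in\mathcal M$. For the vertex selecting it would lie in $D\cap K$, hence in $\partial_KD$, and these vertices select outside $D^\circ$.

Let each cell ask for the other cells in which its vertices have selected a vertex. By Lemma 6 some finite closed set $\mathcal Q$ of cells covers $A$. Put
$$F:=\Big(K\cap\bigcup\mathcal Q\Big)\setminus\bigcup_{C\in\mathcal M}C^\circ.$$
This set contains $A$. It is a disjoint union of finitely many sets $\partial_KC$ with $C\in\mathcal M$ and finitely many vertices of $K\setminus\bigcup\mathcal M$. Every vertex selected by a vertex of $F$ lies in $F\cup N(K)$. Thus $F$ is balanced in $K$. $\square$

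To deduce [2, Theorem 4], let $G$ be locally finite, and let $\mathcal C$ be a nested set of regions defining a basis in the sense of [2]. Thus its regions are connected and have the least possible boundaries, any two are disjoint or one contains the other, and every end lives in one that avoids any given finite set. If their minimum out-degrees are all at least $k$, or their average out-degrees all exceed $q$, then $\mathcal C$ witnesses this in our sense. Conditions (N1) and (N2) hold in every component of $G$.

To check (N3), suppose that $C_1\subsetneq C_2\subsetneq\dots$ lie in $\mathcal C$, and pick $v_n\in C_{n+1}\setminus C_n$. These vertices lie in one locally finite component, so they accumulate at an end $\omega$. Choose $D\in\mathcal C$ in which $\omega$ lives and which misses a vertex of $C_1$. Then $D$ contains infinitely many of the $v_n$, including $v_m$ say. So $D$ meets $C_{m+1}$ without containing it, and hence $D\subseteq C_{m+1}$. But then $D$ contains no $v_n$ with $n>m$, a contradiction.

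For general graphs (N3) is needed. Consider the rooted tree in which every vertex has $\aleph_0$ children, and enumerate the children of each vertex. For $n\geq1$, let $C_{t,n}$ consist of $t$ and the up-closures of its first $n$ children, with boundary $\{t\}$. These regions are connected, and any two are disjoint or comparable. They witness minimum degree $\ge k$ for every $k$, since all their out-degrees are infinite. Yet the graph contains no cycle.

Theorem 3 identifies the end spaces for which the degrees of single ends force dense finite subgraphs through every vertex, and those for which they force large complete minors. It does not settle the question that lies between these two.

**Problem.** *For which end spaces $\Omega$ does every graph in $\mathcal G(\Omega,k)$ have at least one finite subgraph of minimum degree $\ge k$?*

## References

Numbered results in [2], [6] and [8] are cited from the arXiv versions, in the case of [2] from that of September 2012.

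[1] R. Diestel, *Graph Theory*, 5th edition, Springer, 2017.

[2] R. Diestel, Forcing finite minors in sparse infinite graphs by large-degree assumptions, *Electron. J. Combin.* **22** (2015), #P1.43; arXiv:1209.5318.

[3] R. Diestel and D. Kühn, Graph-theoretical versus topological ends of graphs, *J. Combin. Theory Ser. B* **87** (2003), 197–206.

[4] R. Halin, Simplicial decompositions of infinite graphs, *Ann. Discrete Math.* **3** (1978), 93–109.

[5] W. Mader, Homomorphieeigenschaften und mittlere Kantendichte von Graphen, *Math. Ann.* **174** (1967), 265–268.

[6] J. Kurkofka, R. Melcher and M. Pitz, Approximating infinite graphs by normal trees, *J. Combin. Theory Ser. B* **148** (2021), 173–183; arXiv:2002.08340.

[7] M. Stein, Extremal infinite graph theory, *Discrete Math.* **311** (2011), 1472–1496; arXiv:1102.0697.

[8] M. Stein and J. Zamora, Forcing large complete minors in infinite graphs, arXiv:1102.0552 (2011).
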